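\documentclass[a4paper]{article}

\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\SetArgSty{textnormal}
\DontPrintSemicolon

\newtheorem{definition}{Definition}
\newtheorem{problem}[definition]{Problem}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\T}{\mathcal{T}}
\newcommand{\cyc}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof that Graphic Row Augmentation\\ Takes Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
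  A binary matrix is graphic if its rows can be arranged as the edges of a tree in which every column is a path.
  Given the SPQR-forest of a graphic $m\times n$ matrix and one more row, an algorithm of van der Hulst and Walter decides whether the enlarged matrix is graphic and, if so, updates the forest.
  It takes $\bigO((m+n)\,\alpha(m+n,m+n))$ time and linear space.
  We give a short, self-contained proof of this result, which also removes the factor $\alpha$.
  We read the new row as a signing of a graph, and we cut the series and parallel nodes of the forest into pieces with three edges.
  Every piece is then determined by its cycles, and a single depth-first search test applies to all of them.
  The correctness of the update follows from submodularity.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $T\subseteq E(G)$ be a spanning forest, that is, a maximal edge set without a cycle.
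The \emph{representation matrix} $M(G,T)$ has a row for each edge of $T$ and a column for each other edge.
The column of $f$ is the incidence vector of the path in $T$ between the ends of $f$.
A binary matrix $M$ is \emph{graphic} if $M=M(G,T)$ for some such pair, and then $G$ is a \emph{realization} of $M$.
It makes no difference to require $G$ to be connected, since its components can be joined at one vertex.
We study the \emph{graphic row augmentation problem}.

\begin{problem}\label{prob_row}
  Let $M\in\{0,1\}^{m\times n}$ be graphic and let $b\in\{0,1\}^n$.
  Is $M'\coloneqq\begin{bmatrix}M\\ b^{\intercal}\end{bmatrix}$ graphic?
\end{problem}

As in~\cite{HulstWalter}, the matrix $M$ is given by its \emph{SPQR-forest}, a decomposition of a realization that has size $\bigO(m+n)$ and is defined in Section~\ref{sec_trees}.
If the answer is positive, the SPQR-forest of $M'$ must be returned, so that the next row can be processed.

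\paragraph{Related problems.}
In matroid terms, Problem~\ref{prob_row} asks whether a binary single-element coextension of a graphic matroid is graphic.
Such coextensions are described by signed graphs~\cite{Harary,ZaslavskyBiased}.
Gerards~\cite{GerardsTutte} used signed graphs to prove Tutte's excluded-minor characterization of graphic matroids.
We borrow two standard devices from this theory.
One is to split a vertex that meets all odd cycles.
The other is to replace a side of a 2-separation by one edge or by two parallel edges of different signs; see~\cite{GerardsTract,GerardsTutte,GPW}.

\paragraph{Known methods.}
Graphic matrices can be recognized in polynomial time by a result of Tutte~\cite{TutteAlgorithm}.
The algorithms of Fujishige~\cite{Fujishige} and of Bixby and Wagner~\cite{BixbyWagner} add one column at a time and are almost linear in the number of nonzeros.
Truemper~\cite{Truemper} considered the addition of a row when the realization is 3-connected.
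The general case was solved by van der Hulst and Walter~\cite{HulstWalter} in $\bigO((m+n)\,\alpha(m+n,m+n))$ time and $\bigO(m+n)$ space, where $\alpha$ is the inverse Ackermann function.
Their algorithm removes leaves from the decomposition, looks for a suitable vertex in each remaining piece, and merges and splits these vertices.
We keep this outline, and Theorem~\ref{thm_criterion} below is a version of their criterion.

\paragraph{Research gap.}
The proof in~\cite{HulstWalter} is long, and we know of no other.
It reasons about all realizations of $M$, using Whitney's 2-isomorphism theorem~\cite{Whitney33} and the decomposition theory of Cunningham and Edmonds~\cite{CunninghamEdmonds}.
It distinguishes three reductions and four types of pieces.
It also needs a series of results on the number and position of the vertices at which a 3-connected graph can be split.
None of these ingredients is needed below.

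\paragraph{Contribution and outline.}
We prove that Problem~\ref{prob_row}, including the update of the SPQR-forest, can be solved in $\bigO(m+n)$ time and space (Theorem~\ref{thm_main}).
The proof assumes only Menger's theorem and textbook facts about connectivity and graph search.
In particular, it calls no algorithm for triconnected components, disjoint sets or lowest common ancestors.

Section~\ref{sec_connectivity} fixes notation.
In Section~\ref{sec_signed} we pass to signed graphs, after which the spanning forest plays no role and the three reductions become one.
In Section~\ref{sec_trees} we refine the SPQR-forest so that every piece is determined by its cycles, which removes the types.
In Section~\ref{sec_criterion} we obtain the criterion by viewing each piece as a minor, so that no description of all realizations is required.
Section~\ref{sec_update} shows by uncrossing that the merged graph is 3-connected up to series and parallel edges.
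Section~\ref{sec_algorithm} assembles the algorithm, and Section~\ref{sec_discussion} contains final remarks.

\section{Separations and connectivity}
\label{sec_connectivity}

Graphs may have loops and parallel edges.
Edges are labeled, whereas the names of vertices are irrelevant and isolated vertices are discarded.
We identify an edge set with the subgraph that it forms and with its incidence vector over $\F$.
A \emph{bond} is a loopless graph with two vertices.
The \emph{cycle space} $\cyc(G)$ consists of the edge sets in which all degrees are even.
Its members are the edge-disjoint unions of cycles, and its minimal non-empty members are the cycles.

For $Z\subseteq E(G)$, let $\lambda_G(Z)$ be the number of \emph{boundary vertices} of $Z$, which are the vertices that meet both $Z$ and $E(G)\setminus Z$.
Comparing the contributions of each vertex gives the submodular inequality
\begin{equation}\label{eq_submodular}
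  \lambda_G(X\cap Z)+\lambda_G(X\cup Z)\le\lambda_G(X)+\lambda_G(Z).
\end{equation}
A \emph{$k$-separation} is a partition of $E(G)$ into two \emph{sides} that have at least $k$ edges each and at most $k$ common vertices.
Following Tutte~\cite{TutteConnectivity}, a graph is \emph{2-connected} if it has no 1-separation, and \emph{3-connected} if it has no 2-separation either.
Its \emph{blocks} are its maximal 2-connected subgraphs.

We use the following textbook facts~\cite{Oxley,TutteConnectivity}.
A graph is 2-connected if and only if any two edges lie on a common cycle.
If such a graph has at least two edges, then it has no loop, no vertex of degree one and no cut vertex.
The 3-connected graphs are the simple 3-vertex-connected graphs on at least four vertices, together with the cycles and bonds that have at most three edges.

The next result is due to Whitney~\cite{Whitney32,Whitney33}.
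We include the standard proof; compare~\cite[Section~5.3]{Oxley}.

\begin{proposition}\label{thm_unique}
  Let $G$ be a 3-connected graph, possibly with further edges added in parallel to its non-loop edges.
  If a graph $H$ on the same edge set satisfies $\cyc(H)=\cyc(G)$, then $H=G$.
\end{proposition}

\begin{proof}
  Two edges are parallel exactly if they form a cycle, so we may assume that no edges were added.
  The claim is clear for at most three edges.
  So let $G$ be simple and 3-vertex-connected.

  The cycles within an edge set determine whether it is 2-connected.
  If it is, they also determine its number of vertices, which is one more than the size of a largest forest in it.
  Hence $H$ is 2-connected and $|V(H)|=|V(G)|$.
  Moreover, for each $u\in V(G)$, the edges of the 2-connected graph $G-u$ miss exactly one vertex $u'$ of $H$.
  Every edge at $u'$ in $H$ is thus an edge at $u$ in $G$.
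  As $u'$ meets at least two edges and $G$ is simple, the map $u\mapsto u'$ is injective, and hence bijective.
  An edge that joins $u'$ and $w'$ in $H$ therefore joins $u$ and $w$ in $G$.
\end{proof}

\section{Graphic row augmentation and signed graphs}
\label{sec_signed}

A \emph{signed graph} is a graph $G$ with a map $\sigma\colon E(G)\to\F$.
The \emph{sign} of an edge set is the sum of the signs of its edges.
An edge or edge set is \emph{odd} if its sign is $1$, and \emph{even} otherwise.
An edge set is \emph{balanced} if it contains no odd cycle.
A vertex is \emph{blocking} if it lies on every odd cycle.

\emph{Switching} at a vertex changes the signs of all non-loop edges at that vertex.
This preserves the sign of every member of $\cyc(G)$.
The edges of a rooted tree can be made even by switching from the root downwards, without switching at the root.
If a spanning forest is even, then the graph is balanced exactly if all edges are even.
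Thus balance can be tested in linear time.

\begin{definition}[lift]
  A \emph{lift} of a signed graph $G$ is a graph $G'$ on the edges of $G$ and one new edge $r$ such that
  \[
    \cyc(G')=\{C \mid C\in\cyc(G)\text{ is even}\}\cup\{C\cup\{r\} \mid C\in\cyc(G)\text{ is odd}\}.
  \]
\end{definition}

\begin{proposition}\label{thm_translation}
  Let $G$ be a realization of $M$.
  Give sign $0$ to each row edge and sign $b_f$ to each column edge $f$.
  Then the realizations of $M'$ are exactly the lifts of $G$, where $r$ is the new row.
\end{proposition}

\begin{proof}
  Fundamental cycles form a basis of the cycle space.
  Hence a graph whose edges are the rows and columns of $M$ realizes $M$ if and only if its cycle space is $\{(Mx,x)\mid x\in\F^n\}$.
  The corresponding space for $M'$ arises by appending to $(Mx,x)$ the coordinate $b^{\intercal}x$, which is the sign of $(Mx,x)$.
\end{proof}

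The lifts of $G$ depend only on $\cyc(G)$ and on the signs of its members, so switching does not affect them.
Deleting an edge discards the members of the cycle space that contain it, and contracting an edge removes it from all members.
By performing the same operation on $G$ and on a lift, we obtain the following.

\begin{proposition}\label{thm_minors}
  Having a lift is preserved by switching, deleting edges and contracting even edges.
\end{proposition}

Let $v$ be a blocking vertex of $G$.
To \emph{split} $v$, first switch so that all edges of $G-v$ are even.
Then move one end of every odd edge from $v$ to a new vertex $v'$, and add the edge $r=\{v,v'\}$.
Blocking vertices are called $Y$-splittable in~\cite{HulstWalter}, where $Y$ is the set of odd edges.
The next lemma is well known; see~\cite{GerardsTutte,GPW,HulstWalter}.

\begin{lemma}\label{thm_split}
  Let $G$ be an unbalanced signed graph.
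  Splitting a blocking vertex yields a lift of $G$.
  Conversely, if $G$ has a lift, then some graph with the same edges, signs and cycle space as $G$ has a blocking vertex.
\end{lemma}

\begin{proof}
  Let $G'$ arise by splitting $v$, let $C'\subseteq E(G')$ and let $C\coloneqq C'\setminus\{r\}$.
  All degrees of $C'$ are even if and only if $C\in\cyc(G)$ and the degree of $v'$ in $C'$ is even.
  The latter condition says that $r\in C'$ holds exactly if $C$ is odd.
  So $G'$ is a lift.

  Conversely, any lift $G'$ satisfies $\cyc(G'/r)=\cyc(G)$.
  A cycle of $G'/r$ that avoids the contracted vertex is a cycle of $G'$ without $r$, and is therefore even.
\end{proof}

Cai and Schieber~\cite{CaiSchieber} showed that the vertices common to all odd cycles can be found in linear time.
For completeness we prove this for signed graphs, by a folklore argument.

\begin{lemma}\label{thm_dfs}
  The blocking vertices of a connected signed graph $G$ can be found in linear time.
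\end{lemma}

\begin{proof}
  Compute a depth-first search tree and switch so that its edges are even.
  Every other edge is a \emph{back edge}: it joins its \emph{lower end} to an ancestor, its \emph{upper end}.
  Let $D_w$ consist of $w$ and its descendants.
  We claim that $v$ is blocking if and only if
  \begin{enumerate}[label=(\roman*)]
  \item $v$ lies on the tree path between the ends of every odd edge, and
  \item for each child $w$ of $v$, all edges from $D_w$ to proper ancestors of $v$ have the same sign.
  \end{enumerate}
  An edge that violates (i), or two edges that violate (ii), can be completed by tree edges to an odd cycle that avoids $v$.
  Now suppose that both conditions hold.
  By (i), every odd edge of $G-v$ joins $D_w$, for some child $w$ of $v$, to a proper ancestor of $v$.
  By (ii), all edges of $G-v$ that leave this set $D_w$ are odd.
  Switching at all vertices of these sets makes every edge of $G-v$ even, which proves the claim.

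  The number of odd edges whose tree path contains $v$ equals the number with lower end in $D_v$ minus the number with upper end in $D_v\setminus\{v\}$.
  This decides (i).
  For $s\in\F$, let $\ell_s(w)$ be the least depth of an upper end of a back edge of sign $s$ with lower end in $D_w$, or $\infty$ if there is none.
  Then (ii) fails for $w$ exactly if $\ell_0(w)$ and $\ell_1(w)$ are both smaller than the depth of $v$.
  All these sums and minima over subtrees are computed in one bottom-up pass.
\end{proof}

\section{Representing graphic matrices using split trees}
\label{sec_trees}

Let $G_1$ and $G_2$ be graphs that share exactly one edge label $e$, which is a loop in neither.
A \emph{2-sum} $G_1\oplus G_2$ arises from their disjoint union by identifying the two copies of $e$, in either of the two directions, and then deleting $e$.
For both directions we have
\begin{equation}\label{eq_twosum}
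  \cyc(G_1\oplus G_2)=\{C_1\sd C_2\mid C_1\in\cyc(G_1),\ C_2\in\cyc(G_2),\ e\notin C_1\sd C_2\}.
\end{equation}
Indeed, an edge set of the 2-sum has even degrees exactly if its two parts both have even degrees, or both have odd degrees precisely at the ends of $e$.
A 2-sum of 2-connected graphs with at least two edges each is 2-connected.

\begin{definition}[decomposition, split tree, minimal SPQR-tree]
  A \emph{decomposition} is a tree $\T$ with a 2-connected graph $G_\mu$, the \emph{skeleton}, at each node $\mu$.
  Skeletons at adjacent nodes share exactly one edge label, and other pairs share none.
  If there are several nodes, then each skeleton has at least three edges.
  Shared edges are \emph{virtual} and all others are \emph{regular}.
  A graph is \emph{represented} by $\T$ if it arises by performing 2-sums along all virtual edges.

  We call $\T$ a \emph{split tree} if all skeletons are 3-connected.
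  We call it a \emph{minimal SPQR-tree} if every skeleton is a cycle, a bond or 3-connected, and neither two cycles nor two bonds are adjacent.
\end{definition}

The skeletons of a split tree are the split components of Hopcroft and Tarjan~\cite{HopcroftTarjan}.
An \emph{SPQR-forest} of $M$ consists of one minimal SPQR-tree for each block of a realization of $M$.
It is known to be unique up to the names of virtual edges and the order of the edges in cycles~\cite{CunninghamEdmonds,HopcroftTarjan,Whitney33}, but we do not use this.

The graphs represented by $\T$ are 2-connected, and by~\eqref{eq_twosum} they all have the same cycle space.
Deleting an edge of $\T$ leaves two subtrees, whose sets of regular edges we call the \emph{sides} of that tree edge.
In a represented graph, the two sides meet precisely in the two ends of the corresponding virtual edge.

If $\T$ has $t\ge2$ nodes and $N$ regular edges, then $3t\le N+2(t-1)$.
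Hence $t\le N-2$, and $\T$ has total size $\bigO(N)$.
We store the skeletons as adjacency lists, with a pointer between the two copies of each virtual edge.
Any set of 2-sums can be performed in linear total time: list the pairs of vertices to be identified, and compute the connected components of the graph formed by these pairs.

\begin{proposition}\label{thm_convert}
  A minimal SPQR-tree can be turned into a split tree, and vice versa, in linear time and without changing the cycle space of the represented graphs.
\end{proposition}

\begin{proof}
  A cycle or bond with $k\ge4$ edges is an iterated 2-sum of $k-2$ cycles or bonds, respectively, with three edges each.
  These are 3-connected.
  Conversely, a 2-sum of cycles is a cycle and a 2-sum of bonds is a bond.
  So it suffices to merge every maximal subtree of cycles, and every maximal subtree of bonds, into one node.
\end{proof}

\section{A reduction and a local criterion}
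\label{sec_criterion}

We first determine how one part of a 2-sum constrains the other.
The use of Menger's theorem in the following proof is standard for signed graphs; see, for example,~\cite{ZaslavskyProblems}.

\begin{lemma}\label{thm_reduction}
  Let the signed graph $G=G_1\oplus G_2$ be a 2-sum along $e=\{p,q\}$, where $G_2$ is 2-connected and has at least two edges.
  \begin{enumerate}[label=(\alph*)]
  \item
    Suppose that $G_2\setminus e$ is balanced, and give $e$ the sign of a $p$--$q$ path in $G_2\setminus e$.
    If $G$ has a lift, then so has $G_1$.
    If $G_1'$ is a lift of $G_1$, then $G_1'\oplus G_2$ is a lift of $G$.
    If $G$ is unbalanced, then so is $G_1$.
  \item
    Suppose that $G_2\setminus e$ is unbalanced.
    If $G$ has a lift, then so has the graph obtained from $G_1$ by \emph{doubling} $e$, that is, by replacing it with an even and an odd edge in parallel.
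  \end{enumerate}
\end{lemma}

\begin{proof}
  Both parts use the following operation.
  Take two vertex-disjoint trees in $G_2\setminus e$, rooted at $p$ and $q$, and choose some edges that join them.
  Make the trees even without switching at $p$ or $q$, contract them, and delete all other edges of $G_2\setminus e$ except the chosen ones.
  The result is $G_1$ with $e$ replaced by the chosen edges and with all other signs unchanged.
  By Proposition~\ref{thm_minors}, it has a lift if $G$ has one.

  (a) Choose one edge of the $p$--$q$ path, and take the two remaining subpaths as the trees.
  The chosen edge ends up with the sign of the path, which proves the first claim.
  The signed graph $G_2$ is balanced, since its cycle space is spanned by $\cyc(G_2\setminus e)$ and the even cycle formed by the path and $e$.
  Hence every set $C_1\sd C_2$ in~\eqref{eq_twosum} has the sign of $C_1$.
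  This gives the third claim, and the second follows by applying~\eqref{eq_twosum} to $G_1'\oplus G_2$.

  (b) Let $C$ be an odd cycle of $G_2\setminus e$.
  It has at least two vertices, and $G_2$ has no cut vertex.
  By Menger's theorem there are two vertex-disjoint paths from $\{p,q\}$ to $C$, possibly without edges, that meet $C$ only in their last vertices.
  Neither uses $e$.
  Their last vertices divide $C$ into two arcs, and we choose one edge from each arc.
  The two paths and the other edges of $C$ form the two trees.
  Since $C$ is odd, the chosen edges end up with different signs.
\end{proof}

Part (a) allows us to remove any leaf whose regular edges are balanced.
We now study the split trees in which no such removal is possible.

\begin{definition}[reduced split tree, center]
  Let $\T$ be a split tree with signs on its regular edges.
  It is \emph{reduced} if the regular edges of every node of degree at most one contain an odd cycle.
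  A \emph{center} of a skeleton is a vertex that meets all its virtual edges and all odd cycles formed by its regular edges.
\end{definition}

In a reduced split tree, both sides of every tree edge are unbalanced, since each contains the regular edges of a leaf.
Let $\widehat G_\mu$ arise from $G_\mu$ by doubling all virtual edges.
The centers of $G_\mu$ are exactly the blocking vertices of $\widehat G_\mu$, so Lemma~\ref{thm_dfs} finds them in linear time.

\begin{theorem}\label{thm_criterion}
  A graph $G$ represented by a reduced split tree $\T$ has a lift if and only if every skeleton has a center.
  In this case, a graph $H$ represented by $\T$ and a blocking vertex of $H$ can be found in linear time.
\end{theorem}

\begin{proof}
  Suppose that $G$ has a lift, and fix a node $\mu$.
  Applying Lemma~\ref{thm_reduction}(b) to the virtual edges of $G_\mu$ one after another shows that $\widehat G_\mu$ has a lift.
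  By Lemma~\ref{thm_split}, some graph with the same edges, signs and cycle space has a blocking vertex.
  By Proposition~\ref{thm_unique}, that graph is $\widehat G_\mu$ itself.
  So $G_\mu$ has a center.

  Conversely, choose a center in every skeleton.
  Each copy of a virtual edge has the chosen center as one end, so we can direct every 2-sum such that it identifies the two centers.
  In the resulting graph $H$, all chosen centers become one vertex $v$.
  A cycle of $H$ with edges on both sides of some tree edge contains both ends of the corresponding virtual edge, and hence contains $v$.
  Any other cycle lies in one skeleton, and contains its center if it is odd.
  Thus $v$ is blocking.
  Splitting it gives a lift of $H$, which is a lift of $G$ because $\cyc(H)=\cyc(G)$.
\end{proof}

For example, take a 4-cycle and double two opposite edges.
This graph has no blocking vertex.
It has a reduced split tree that is a path with skeletons bond, triangle, triangle, bond, and each of them has a center.
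Identifying the centers reorders the 4-cycle so that the doubled edges meet.
In this way the 2-sums take care of the reordering of cycles, which needs no separate treatment.

\section{Updating the split tree}
\label{sec_update}

It remains to compute a split tree of the lift constructed in Theorem~\ref{thm_criterion}.
We show that all its 2-separations come from series and parallel edges.

\begin{lemma}\label{thm_uncrossing}
  Let $H$ be represented by a reduced split tree $\T$ with at least two nodes.
  Then every non-empty balanced set $Z\subseteq E(H)$ with $\lambda_H(Z)\le2$ is a path or a bond.
\end{lemma}

\begin{proof}
  Let $X$ be a side of a tree edge.
  The other side is unbalanced, so $X\cup Z\ne E(H)$, and hence $\lambda_H(X\cup Z)\ge2=\lambda_H(X)$.
  By~\eqref{eq_submodular} we get $\lambda_H(X\cap Z)\le2$.
  As $X\cap Z$ is again balanced, this step can be repeated.
  The regular edges of a subtree $S$ of $\T$ form an intersection of sides, one for each tree edge leaving $S$.
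  Therefore the set $Z_S$ of edges of $Z$ that lie in skeletons of $S$ satisfies
  \begin{equation}\label{eq_subtree}
    \lambda_H(Z_S)\le2 .
  \end{equation}

  First let $S$ be a single node $\mu$.
  Every boundary vertex of $Z_S$ in $G_\mu$ is also one in $H$, so $\lambda_{G_\mu}(Z_S)\le2$.
  At least two edges of $G_\mu$ are outside $Z_S$: two virtual edges if $\mu$ is not a leaf, and otherwise the virtual edge and an edge of an odd cycle.
  Since $G_\mu$ has no 2-separation, it contains at most one edge of $Z$.

  Call distinct edges $f,g\in Z$ \emph{consecutive} if $Z_S=\{f,g\}$ for the path $S$ of $\T$ between their nodes.
  By the previous paragraph, any two edges of $Z$ are linked by a chain of consecutive pairs.
  By~\eqref{eq_subtree}, a consecutive pair is either parallel or has an end that is not a boundary vertex of the pair.
  In the second case it is a \emph{series pair}, that is, a path of length two whose inner vertex has degree two in $H$.
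  An edge of a series pair has no parallel edge, so all consecutive pairs are of the same kind.

  If they are parallel, then $Z$ is a bond.
  Otherwise the edges of $Z$ are strung together at vertices of degree two, so $Z$ is a path or a cycle with at most one boundary vertex.
  The latter is impossible, because $Z\ne E(H)$ and $H$ is 2-connected.
\end{proof}

\begin{lemma}\label{thm_separations}
  Let $H$ be represented by a reduced split tree $\T$, and let $H'$ arise from $H$ by splitting a blocking vertex.
  Then $H'$ is 2-connected, and each of its 2-separations has a side that is a path or a bond.
\end{lemma}

\begin{proof}
  Let $Z\subseteq E(H)$ be non-empty.
  Every end of $r$ that meets $Z$ is a boundary vertex of $Z$ in $H'$.
  Since $H=H'/r$, we get $\lambda_{H'}(Z)\ge\lambda_H(Z)$, and the inequality is strict if $Z$ meets both ends of $r$.
  An unbalanced set $Z$ does meet both ends, because $C\cup\{r\}\in\cyc(H')$ for every odd cycle $C$ of $H$.
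  In particular, $\lambda_{H'}(E(H))=2$.
  All other sets $Z$ have $\lambda_H(Z)\ge2$, so $H'$ is 2-connected.

  Now let $Z$ be the side without $r$ of a 2-separation of $H'$.
  Then $Z\ne E(H)$, so $\lambda_H(Z)=\lambda_{H'}(Z)=2$.
  Thus $Z$ does not meet both ends of $r$.
  It is therefore balanced, and it forms the same subgraph in $H$ and in $H'$.
  If $\T$ has at least two nodes, Lemma~\ref{thm_uncrossing} completes the proof.
  Otherwise $H$ is 3-connected, so $Z$ misses only one edge $f$ of $H$.
  The other side $\{f,r\}$ has two boundary vertices, and hence is a parallel pair or a series pair.
\end{proof}

\begin{lemma}\label{thm_update}
  A split tree of the graph $H'$ in Lemma~\ref{thm_separations} can be computed in linear time.
\end{lemma}

\begin{proof}
  Let $\{f,g\}$ be a series or parallel pair in a 2-connected graph with at least four edges.
  We \emph{detach} it by replacing it with a new edge $e$ between its two boundary vertices.
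  The new graph is 2-connected, and the old graph is its 2-sum with a triangle or bond on $\{e,f,g\}$.

  Starting from $H'$, first detach series pairs as long as possible, and then parallel pairs as long as possible.
  Stop as soon as at most three edges remain.
  The first phase does not change the degrees of the remaining vertices, so it takes one pass over the vertices.
  The second takes one pass over the edges after bucket sorting them by their ends.
  The final graph $R$ and the detached triangles and bonds form a decomposition that represents $H'$.

  Suppose that $R$ has a 2-separation.
  Then $R$ has at least four edges, so both phases were completed.
  Undoing the replacements gives a 2-separation of $H'$, and one of its sides is a path or a bond.
  If it is a path, then its two ends are its boundary vertices, so its inner vertices have degree two and the first phase turned it into one edge.
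  If it is a bond, then the second phase turned it into one edge.
  But both sides have at least two edges in $R$, a contradiction.
  So $R$ is 3-connected.
\end{proof}

\section{Overall algorithm}
\label{sec_algorithm}

Algorithm~\ref{algo_lift} processes one unbalanced block.

\begin{algorithm}[ht]
  \caption{Lifting one block}\label{algo_lift}
  \KwIn{A split tree $\T$ that represents an unbalanced signed graph $G$}
  \KwOut{A split tree that represents a lift of $G$, or FALSE if there is no lift}
  \While{$\T$ has at least two nodes and a leaf $\mu$ whose regular edges are balanced}{
    Give the virtual edge $e$ of $G_\mu$ the sign of a path in $G_\mu\setminus e$ between its ends.\;
    Remove $\mu$ from $\T$, so that $e$ becomes regular.\;
  }
  \lIf{some skeleton has no center}{\Return FALSE}
  Compute $H$ and its blocking vertex by Theorem~\ref{thm_criterion}, and split this vertex to obtain $H'$.\;
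  Compute a split tree $\T'$ of $H'$ by Lemma~\ref{thm_update}.\;
  In reverse order of removal, attach each removed leaf to the node of $\T'$ that contains its edge $e$.\;
  \Return $\T'$\;
\end{algorithm}

\begin{lemma}\label{thm_block}
  Algorithm~\ref{algo_lift} is correct and runs in $\bigO(|E(G)|)$ time.
\end{lemma}

\begin{proof}
  By Lemma~\ref{thm_reduction}(a), the loop keeps the represented graph unbalanced and does not change whether it has a lift.
  Hence it ends with a reduced split tree, and the test for centers gives the right answer by Theorem~\ref{thm_criterion}.
  If the test succeeds, then $H'$ is a lift of the reduced graph.
  By Lemma~\ref{thm_reduction}(a), reattaching the leaves turns it into a lift of $G$.
  The reattached skeletons are unchanged and hence 3-connected.

  In the loop, a node needs to be tested only once, when it is a leaf, since its signs do not change afterwards unless it is the last node.
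  This test and the search for a center take time linear in the size of the skeleton.
  The other steps take linear time by Theorem~\ref{thm_criterion} and Lemma~\ref{thm_update}.
\end{proof}

\begin{theorem}\label{thm_main}
  Given an SPQR-forest of a graphic matrix $M\in\{0,1\}^{m\times n}$ and a vector $b\in\{0,1\}^n$, one can decide whether $M'$ is graphic, and if so compute an SPQR-forest of $M'$, in $\bigO(m+n)$ time and space.
\end{theorem}

\begin{proof}
  We work on a copy of the forest and convert its trees into split trees by Proposition~\ref{thm_convert}.
  The disjoint union $G$ of one represented graph per tree realizes $M$.
  We sign it as in Proposition~\ref{thm_translation} and have to find a lift.
  Let $G_1,\dots,G_k$ be the unbalanced blocks, which are those that contain a column $f$ with $b_f=1$.
  Run Algorithm~\ref{algo_lift} on each of them.
  If one has no lift, then $G$ has none by Proposition~\ref{thm_minors}, and $M'$ is not graphic.

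  Otherwise we obtain split trees of lifts $G_1',\dots,G_k'$ with new edges $r_1,\dots,r_k$.
  Take a bond with edges $r,r_1,\dots,r_k$, and form its 2-sum with all the $G_i'$.
  The cycle space of a bond consists of its subsets of even cardinality.
  By~\eqref{eq_twosum}, the cycle space of the result thus consists of the sets $C_1\cup\dots\cup C_k$ with $C_i\in\cyc(G_i)$, with $r$ added exactly if an odd number of the $C_i$ are odd.
  Together with the balanced blocks, this graph is a lift of $G$.

  A decomposition of the new block is obtained by making the bond a node and joining it to the nodes that contain $r_1,\dots,r_k$.
  Skeletons with two edges arise here if $k=1$ or if some $G_i$ is a loop.
  While such a skeleton has a neighbor, we merge the two, which only renames an edge.
  Finally, we merge adjacent cycles and adjacent bonds as in Proposition~\ref{thm_convert}.
  This gives an SPQR-forest of $M'$.
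  The blocks have $m+n$ edges in total, so the time, and hence the space, is $\bigO(m+n)$.
\end{proof}

The forests in~\cite{HulstWalter} also record a spanning tree of each skeleton, which consists of its row edges and some virtual edges.
Each virtual edge is a tree edge in exactly one of its two skeletons.
These marks can be restored in linear time by working inwards from the leaves.
If a leaf $\mu$ already has $|V(G_\mu)|-1$ tree edges, then its virtual edge is a tree edge of the neighbor, and otherwise it is one of $\mu$.
We then disregard $\mu$ and continue.

\begin{corollary}\label{thm_matrix}
  For a binary $m\times n$ matrix, one can decide graphicness, and find an inclusion-wise maximal set of rows that forms a graphic matrix, in $\bigO(m^2+mn)$ time and $\bigO(m+n)$ working space.
\end{corollary}

\begin{proof}
  Start from the matrix without rows, which is realized by $n$ loops.
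  Apply Theorem~\ref{thm_main} to each row in turn, and skip the rows that are rejected.
  A rejected row cannot become acceptable later, since deleting a row contracts an edge of a realization and thus preserves graphicness.
\end{proof}

\section{Discussion}
\label{sec_discussion}

Section~\ref{sec_update} serves only to keep the decomposition up to date.
A reader who is willing to use the algorithm of Hopcroft and Tarjan~\cite{HopcroftTarjan}, which computes split components in linear time, can skip it and decompose the new realization from scratch.
With that algorithm, Theorem~\ref{thm_main} also holds when $M$ is given by a single realization.

Our bound per row is linear in the size of the realization, even if the row has few nonzeros.
For testing a whole sparse matrix, the column-wise algorithms~\cite{BixbyWagner,Fujishige} therefore remain faster than Corollary~\ref{thm_matrix}.
We do not settle whether a row-wise algorithm can match them.

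\end{document}
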